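\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{againA}{Theorem~\ref{thm:duval}}
\newtheorem*{againB}{Theorem~\ref{thm:es}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\partial}

\title{Periods and Unbordered Factors:\\
Duval Extensions over Any Alphabet and\\
the Exact Ehrenfeucht--Silberger Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how long a word can be when its period exceeds the length of each of its unbordered factors. For a finite word $w$, write $\mu(w)$ for the length of a longest unbordered factor and $\per(w)$ for the least period.

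We prove that a word $w$ with $\sigma$ distinct letters, an unbordered prefix of length $\mu(w)$, and $\mu(w)<\per(w)$ has length at most $2\mu(w)-\sigma$. This is tight for every $\sigma\geq2$, and it strengthens the extended Duval conjecture proved by Harju and Nowotka. For arbitrary words we prove that $\mu(w)<\per(w)$ implies $|w|\leq\frac73\mu(w)-4$, with equality only for the words of Assous and Pouzet. We also find the maximum length for each value of $\mu(w)$. This gives the exact answer to a question of Ehrenfeucht and Silberger, which Holub and Nowotka had answered up to an additive constant.
\end{abstract}

\section{Introduction}

A word is \emph{bordered} if it begins and ends with the same shorter nonempty word. An unbordered factor cannot be longer than a period of the word that contains it. So the maximum length $\mu(w)$ of an unbordered factor of $w$ is at most the least period $\per(w)$. The two numbers agree once $w$ is long compared with $\mu(w)$, and this paper determines when that happens. The relation between them also matters for algorithms that compute $\mu(w)$; see \cite{Mieno} for recent work.

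An important case is that of a word which begins with one of its longest unbordered factors. If $w$ is unbordered and $\mu(wu)=|w|$, then $wu$ is a \emph{Duval extension} of $w$. It is \emph{nontrivial} if $\per(wu)>|w|$. For instance,
\[
  abaabb.aaba \qquad\text{and}\qquad cacbcacacbcb.cacacbcac
\]
are nontrivial Duval extensions, where the dot separates $w$ from $u$. The first has two letters and $|u|=|w|-2$. The second has three letters and $|u|=|w|-3$.

The general question goes back to Ehrenfeucht and Silberger \cite{ES}. Assous and Pouzet \cite{AP} found the words
\[
  W_k=a^kba^{k+1}ba^kba^{k+2}ba^kba^{k+1}ba^k\qquad(k\geq0),
\]
for which $\mu(W_k)=3k+6<\per(W_k)$ and $|W_k|=\frac73\mu(W_k)-4$. Duval \cite{Duval} showed that length $4\mu(w)-6$ forces $\mu(w)=\per(w)$, and he conjectured that nontrivial Duval extensions satisfy $|u|<|w|$. Harju and Nowotka \cite{HaNo} proved the extended form $|u|\leq|w|-2$. They deduced that length $3\mu(w)-2$ is enough in general, and left the precise bound as an open problem. Holub \cite{Holub} gave a shorter proof of their theorem, and a structural property of the extensions with $|u|=|w|-2$ was established in \cite{HoNo1}. Finally, Holub and Nowotka \cite{HoNo2} proved that $|w|\geq\frac73\mu(w)-2$ implies $\mu(w)=\per(w)$. That settled the leading coefficient. The best additive constant remained open, and they proposed the following.

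\begin{conjecture}\label{conj}
If $\mu(w)<\per(w)$, then $|w|\leq\frac73\mu(w)-4$, and equality holds only for the words $W_k$.
\end{conjecture}

Our first result improves the theorem of Harju and Nowotka for all words with more than two letters.

\begin{theorem}\label{thm:duval}
Let $wu$ be a nontrivial Duval extension of a word $w$ with $\sigma$ distinct letters. Then $|u|\leq|w|-\sigma$.
\end{theorem}

For each $\sigma\geq2$, equality holds for arbitrarily long words. Our second result proves Conjecture~\ref{conj}. It goes further, since the conjectured bound, rounded down, is usually not attained.

\begin{theorem}\label{thm:es}
If $\mu(w)<\per(w)$, then $\mu(w)\geq6$. For each $\mu\geq6$, the maximum length of a word $w$ with $\mu=\mu(w)<\per(w)$ is
\[
  \begin{cases}
   \lfloor 7\mu/3\rfloor-4 & \text{if $3$ divides $\mu$, or $\mu\in\{7,8,11\}$,}\\
   \lfloor 7\mu/3\rfloor-5 & \text{otherwise.}
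  \end{cases}
\]
For $\mu=3k+6$, the only word of that length is $W_k$, up to renaming letters.
\end{theorem}

The proofs use two earlier ideas. One is Holub's treatment \cite{Holub} of maximum suffixes for two opposite orders, a device that originates in \cite{CP}. The other, from \cite{HoNo2}, is to factor a word around a longest unbordered factor that occurs twice. The main new steps are the count of letters in the proof of Theorem~\ref{thm:duval}, the sharp estimate of Lemma~\ref{lem:tail} with its case of equality, and Proposition~\ref{prop}.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:pre} collects the known tools. Both theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:con} closes the paper.

\section{Notations}\label{sec:not}

General background can be found in \cite{Loth}. The empty word is $\eps$, and $y^-$ is the nonempty word $y$ without its last letter. A \emph{border} of $w$ is a nonempty word, shorter than $w$, that is both a prefix and a suffix of $w$. A border of length $\ell$ corresponds to the period $|w|-\ell$. The shortest border of a word is unbordered, and two different occurrences of an unbordered word never overlap. Two words are \emph{prefix-comparable} if one is a prefix of the other, and \emph{suffix-comparable} if one is a suffix of the other.

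The \emph{points} of a word are its two ends and the places between its letters. We number them by consecutive integers, with any convenient origin. The factor between the points $i$ and $j$ is $w[i,j]$. It \emph{starts} at $i$, \emph{ends} at $j$, and has length $j-i$.

Given an order of the letters, the \emph{maximum suffix} of a nonempty word $f$ is its lexicographically greatest suffix $\alpha$. It occurs only once in $f$. Moreover, a prefix of $\alpha$ is at least as great as every factor of $f$ of the same length. We call $(\alpha,\beta)$ an \emph{opposite pair} of $f$ if $\alpha$ and $\beta$ are the maximum suffixes for some order and its inverse, and $|\alpha|\leq|\beta|$.

Reversal preserves $\mu$ and $\per$. So each statement below has a \emph{mirror image}, in which left and right are exchanged.

\section{Preliminary Results}\label{sec:pre}

The arguments of this section are known. We give proofs because we need them in a particular form. The first one is used in \cite{Duval,HaNo}.

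\begin{lemma}\label{lem:mis}
Let $c\neq c'$ be letters. Suppose that in some word $cY$ starts at $i$ and $c'Y$ starts at $i+d$, where $d>0$.
\begin{enumerate}
\item Let $g$ be an unbordered prefix of $cY$, and let $G$ be the factor of length $d+|g|$ that starts at $i$. Then every border of $G$ is longer than $g$. If $g$ is the longest unbordered prefix of $cY$, then every border of $G$ is longer than $cY$.
\item An unbordered factor longer than $cY$ starts at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=cY_1$. Then $G$ ends with $c'Y_1$. So $g$ is not a border of $G$, and a shorter border of $G$ would be a border of $g$. Hence the shortest border of $G$, or $G$ itself if it has none, is an unbordered factor that starts at $i$ and is longer than $g$. If $g$ is the longest unbordered prefix of $cY$, that factor is longer than $cY$.
\end{proof}

The next three lemmas contain the method of \cite{Holub}; see also \cite{HoNo2}.

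\begin{lemma}\label{lem:once}
Let $f$ be unbordered, and let $\gamma$ be a suffix of $f$ that occurs only once in $f$. Then $f$ is the only nonempty prefix of $f$ that is suffix-comparable with $\gamma$.
\end{lemma}

\begin{proof}
Any other such prefix would be a border of $f$, or would end with a second occurrence of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $(\alpha,\beta)$ be an opposite pair of $f$, and let $a,b$ be letters such that $ga$ occurs in $f$ and $gb$ does not. Then, for some $\gamma\in\{\alpha,\beta\}$, no nonempty prefix of $\gamma$ is suffix-comparable with $gb$.
\end{lemma}

\begin{proof}
Let $\gamma$ belong to the order in which $a$ is greater than $b$. Since $gb$ does not occur in $f$, such a prefix would be $hb$ with $h$ a suffix of $g$. But $ha$ is a greater factor of $f$.
\end{proof}

\begin{lemma}\label{lem:holub}
Let $(\alpha,\beta)$ be an opposite pair of $f$, let $v$ be a word, and let $y$ be the longest prefix of $\alpha^-$ that is a suffix of $\alpha v$. Then one of the following holds.
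\begin{enumerate}
\item Some occurrence of $\alpha$ in $\alpha v$, other than the prefix, is followed by at most $|y|$ letters.
\item For some $\gamma\in\{\alpha,\beta\}$, the word $\gamma v$ has a prefix $G$ with $|G|\geq|\gamma v|-|y|$ such that no border of $G$ is a prefix of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha v=G_0y$. We may assume that a prefix $g$ of $\alpha$ is a border of $G_0$. Then $gy$ is a suffix of $\alpha v$ that is shorter than $\alpha v$, and it is not a prefix of $\alpha^-$. If it begins with $\alpha$, we have (1).

Otherwise $gy$ begins with $gy_0b$ and $\alpha$ begins with $gy_0a$, for letters $a\neq b$. As $y_0b$ is a prefix of $\alpha$ and $y_0a$ occurs in $f$, the letter $b$ is greater than $a$ in the order of $\alpha$. Hence $gy_0b$ does not occur in $f$. Now Lemma~\ref{lem:exit} gives (2), with $G$ ending at this letter $b$.
\end{proof}

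We use the critical factorization theorem \cite[Chapter~8]{Loth} only for unbordered words.

\begin{theorem}[CFT]\label{thm:cft}
An unbordered word $f$ with $|f|\geq2$ is a product $f_0f_1$ of nonempty words with the following property. Every nonempty word that is suffix-comparable with $f_0$ and prefix-comparable with $f_1$ has length at least $|f|$.
\end{theorem}

\section{Main Results}\label{sec:main}

\subsection{Duval Extensions}

\begin{againA}
Let $wu$ be a nontrivial Duval extension of a word $w$ with $\sigma$ distinct letters. Then $|u|\leq|w|-\sigma$.
\end{againA}

\begin{proof}
Since $|w|$ is not a period, $wu$ begins with $ta$ and $u$ begins with $tb$, for some word $t$ and letters $a\neq b$. The mirror image of Lemma~\ref{lem:mis}(2) gives $|tb|<|w|$. In particular $\sigma\geq2$. If $|u|\geq|w|$, then cutting $u$ to length $|w|-1$ leaves a counterexample. So we may assume that
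\[
  D=|w|-|u|\geq1 .
\]
Then $w$ occurs only once in $wu$.

Every maximum suffix of $w$ occurs only once in $wu$. Indeed, a second occurrence would end a prefix of $wu$ longer than $w$. The shortest border of that prefix is a prefix of $w$, and by Lemma~\ref{lem:once} it would be $w$ itself.

Next, apply the mirror image of Lemma~\ref{lem:mis}(1) to $ta$ and $tb$. It gives a suffix of $wtb$ that is longer than $w$, and whose borders are all longer than $tb$. This suffix is bordered. Hence the last letter of $w$ also occurs in $w^-$.

\medskip\noindent\textbf{Claim.} \emph{There is a suffix $yT$ of $w$ that occurs only once in $wu$, such that $y$ is a suffix of $wu$, $1\leq|T|\leq D$, and $yT^-$ contains all $\sigma$ letters.}

\medskip
Let $c_0\rho$, with $c_0$ a letter, be the shortest suffix of $w$ such that $(c_0\rho)^-$ contains all letters. Then $\rho\neq\eps$, and $c_0$ does not occur in $\rho^-$. In each of the following cases we find an unbordered factor of length at least $|u|+|T|$, which gives $|T|\leq D$.

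\textbf{Case:} $\rho$ occurs only once in $wu$. Write $c_0\rho=yT$, where $y$ is the longest prefix that is a suffix of $wu$. Then $T\neq\eps$. If $y=\eps$, then $c_0\rho u$ is unbordered. Otherwise take the prefix of $\rho u$ that ends with the first letter $c_0$ of the suffix $y$. It has length $|u|+|T|$. A border of it would be a prefix of $\rho^-$ ending in $c_0$, so it is unbordered.

\textbf{Case:} $\rho$ occurs at least twice in $wu$. Then every maximum suffix of $w$ ends with $c_0\rho$. Apply Lemma~\ref{lem:holub} to an opposite pair $(\alpha,\beta)$ of $w$ and to the word $u$, and write $\alpha=yT$. Since $\alpha$ and $\beta$ occur only once in $wu$, alternative (1) is impossible, and the word $G$ of alternative (2) is unbordered. Its length is at least $|u|+|T|$. This proves the claim.

\medskip
Write $w=w_1T$, and let $Y$ be the longest common suffix of $w_1$ and $wu$. If $Y=w_1$, then $wu$ has the period $|u|+|T|\leq|w|$, although it is nontrivial. So $w_1$ ends with $cY$ and $wu$ ends with $c'Y$, for letters $c\neq c'$. The distance between these occurrences is $d=|u|+|T|$. The suffix $H=cYT$ of $w$ ends with $yT$. Thus $H$ occurs only once in $wu$, and $H^-$ contains all letters.

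For each letter $e\neq c$ of $w$, let $g_e$ be the longest unbordered prefix of $H^-$ that ends in $e$. It exists, since the prefix ending with the first $e$ is unbordered. Also $|g_e|\geq2$.

Suppose that $D-|T|<|g_e|\leq|cY|$. The factor $G$ that Lemma~\ref{lem:mis}(1) associates with $g_e$ ends in $e$ and has length $d+|g_e|>|w|$. So it has a shortest border, which is unbordered, ends in $e$, and is longer than $g_e$. This border is a prefix of $H^-$, because $H$ occurs only once. That contradicts the choice of $g_e$.

Consequently, each of the $\sigma-1$ different numbers $|g_e|$ satisfies
\[
  2\leq|g_e|\leq D-|T| \qquad\text{or}\qquad |cY|<|g_e|<|cY|+|T| .
\]
It follows that $\sigma-1\leq(D-|T|)+(|T|-1)$, that is, $\sigma\leq D$.
\end{proof}

The bound cannot be improved for any $\sigma\geq2$.

\begin{example}
Let $w_0u_0$ be a nontrivial Duval extension over $\{a,b\}$ with $|u_0|=|w_0|-2$. Arbitrarily long ones are given in \cite{HaNo}. Let $Z$ be a word of $\sigma-2$ distinct new letters, and let $\varphi$ be the morphism with $\varphi(a)=Za$ and $\varphi(b)=Zb$. Put
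\[
  w=\varphi(w_0)\qquad\text{and}\qquad u=\varphi(u_0)Z .
\]
Then $w$ is unbordered, $u$ is not a prefix of $w$, and $|u|=|w|-\sigma$.

A factor of $wu$ longer than $w$ has the form $Z_1x_1Zx_2\cdots Zx_\ell Z_2$. Here $Z_1$ is a suffix of $Z$, $Z_2$ is a prefix of $Z$, and $x_1\cdots x_\ell$ is a factor of $w_0u_0$. If $|Z_1Z_2|>|Z|$, the overlap of $Z_1$ and $Z_2$ in $Z$ is a border. Otherwise $\ell>|w_0|$. Then $x_1\cdots x_\ell$ has a border $x_1\cdots x_i$, which gives the border $Z_1x_1\cdots Zx_iZ_2$. So $wu$ is a nontrivial Duval extension of $w$.
\end{example}

\subsection{Arbitrary Words}

From here through the proof of Proposition~\ref{prop}, $w$ is a word of length $n$ with $\mu=\mu(w)<\per(w)$. It is bordered, so some unbordered word occurs at least twice in it. Let $f$ be a longest such word, and let $m=|f|$. We use the following fact throughout: \emph{every factor of $w$ longer than $\mu$ is bordered, and the shortest border of any bordered factor has length at most $m$.}

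\begin{lemma}\label{lem:three}
We have $m\geq3$.
\end{lemma}

\begin{proof}
Suppose that $m\leq2$, and let $w_1,\dots,w_n$ be the letters of $w$. Call $i$, with $1\leq i\leq n-\mu$, a mismatch if $w_i\neq w_{i+\mu}$. There is at least one. For a mismatch $i$, the factor $w_i\cdots w_{i+\mu}$ has a border of length two, so
\[
  w_iw_{i+1}=w_{i+\mu-1}w_{i+\mu}=ab \qquad\text{with } a\neq b .
\]
If $i<n-\mu$, the shortest border of $w_i\cdots w_{i+\mu+1}$ cannot be $ab$. So it is $a$, and $i+1$ is a mismatch. By symmetry, so is $i-1$ if $i>1$. Hence every $i$ is a mismatch, and the displayed equations show that $\mu-1$ is a period of $w$. This is a contradiction.
\end{proof}

Write
\[
  w=v'f^rzf^rv ,
\]
where the first and the last $f$ shown are the first and the last occurrence of $f$ in $w$, and $r\geq1$ is as large as possible. Put $p=|f^rz|$. Write $v'=s't'$ and $v=ts$, with $t'$ and $t$ as long as possible such that
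\[
  P=t'f^rzf^rt
\]
has the period $p$. So $w=s'Ps$. The word $x=t'f^rt$ is a prefix and a suffix of $P$; we call these the first and the second $x$. We have
\begin{equation}\label{eq:n}
  n=p+|x|+|s|+|s'| .
\end{equation}
If $s\neq\eps$, let $a$ be the letter after the first $x$, and let $b$ be the first letter of $s$. If $s'\neq\eps$, let $a'$ be the letter before the second $x$, and let $b'$ be the last letter of $s'$. Then $a\neq b$ and $a'\neq b'$. Reversal exchanges the primed and the unprimed objects.

\begin{lemma}\label{lem:break}
We have $ss'\neq\eps$ and $\mu\geq|x|+2$.
\end{lemma}

\begin{proof}
Suppose that $w=P$, so that $p>\mu$. If $z\in\{\eps,f\}$, then $w$ has the period $m\leq\mu$, which is false. So, by the choice of $r$, the word $f$ is not both a prefix and a suffix of $z$. By symmetry, assume that it is not a suffix of $z$. Since $f$ does not overlap itself, it is not a suffix of $f^rz$ either.

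Take $f=f_0f_1$ as in Theorem~\ref{thm:cft}. The factors $f_1f^{r-1}zf_0$ and $f^rz$ have length $p$, so both are bordered. The shortest border of the first has length exactly $m$, and hence equals $f_1f_0$. So $f^rz$ ends with $f_1$. The shortest border $h$ of $f^rz$ is a prefix of $f^-$. It is not a suffix of $f$, so $h=gf_1$ and $f_0=gg'$ with $g'\neq\eps$. Then $g'$ is a suffix of $f_0$ that is prefix-comparable with $f_1$, contrary to Theorem~\ref{thm:cft}.

So $ss'\neq\eps$, say $s'\neq\eps$. Applying Lemma~\ref{lem:mis}(2) to $b'x$ and $a'x$ gives $\mu\geq|x|+2$.
\end{proof}

In the next two lemmas we assume $s\neq\eps$. We number the points so that the last $f$ starts at $p$, and we put $R=p+m+|t|$ and $N=R+|s|$. Then $w$ ends at $N$, and
\[
  w[0,R-p+1]=fta \qquad\text{and}\qquad w[p,N]=fts=fv .
\]

\begin{lemma}\label{lem:short}
Let $s\neq\eps$.
\begin{enumerate}
\item If $\mu\leq p+|v|$, then $|v|<m$. Moreover, $gs$ then occurs in $f^-$ for every suffix $g$ of $ft$ that occurs in $f^-$, including $g=\eps$.
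\item If $\mu=p+|v|+1<p+m$, then $s$ occurs in $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume either hypothesis. Let $\gamma$ be a suffix of $f$ that occurs only once in $f$, and let an occurrence of $\gamma$ end at $j>p$. By Lemma~\ref{lem:once} we have $j\geq p+m$. If $j>p+m$, then $f$ does not end at $j$, and the same lemma shows that $w[0,j]$ is unbordered. So $j\leq\mu$ in that case. Under either hypothesis we obtain:
\begin{itemize}
\item[(A)] An occurrence of $\gamma$ that ends after $p+|v|$ ends at $p+m$.
\end{itemize}
This has the following consequence.
\begin{itemize}
\item[(B)] Let $G$ start at $m-|\gamma|$, let $|G|>p+|v|$, and let the shortest border $h$ of $G$ begin with $\gamma$. Then $|G|\leq p+m$, and $G$ ends at or before $R$.
\end{itemize}
Indeed, the suffix $h$ of $G$ gives an occurrence of $\gamma$ that ends at $m+|G|-|h|\geq|G|$. So $|G|-|h|=p$ by (A). Thus $G$ has the period $p$, and it cannot extend beyond $R$, since $a\neq b$.

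Now apply Lemma~\ref{lem:holub} to an opposite pair $(\alpha,\beta)$ of $f$ and to the word $w[m,N]$. In alternative (1), an occurrence of $\alpha$ ends at or after $N-|y|>p+|v|$. Then (A) gives $|v|\leq|y|$. In alternative (2), the factor $G$ ends at or after $N-|y|$, and
\[
  |G|\geq p+|v|+|\alpha|-|y|>p+|v| .
\]
If $G$ is bordered, then (B) applies to it. We conclude that
\begin{equation}\label{eq:short}
  |v|<m \qquad\text{and}\qquad |s|\leq|y|<|\alpha| ,
\end{equation}
unless $G$ is unbordered. That exception requires the hypothesis of (2), and it forces $y=\alpha^-$.

We prove (1). Here \eqref{eq:short} holds. Suppose that $gs$ does not occur in $f^-$, and let $g_1b_1$ be its shortest prefix that does not, where $b_1$ is a letter. Within the suffix $gs$ of $w$, this prefix ends at a point $j>R\geq p+m>p+|v|$. If $g_1b_1$ occurred in $f$, it would occur only as a suffix, contrary to (A). So it does not occur in $f$, while $g_1a_1$ does for some letter $a_1$. Take $\gamma$ from Lemma~\ref{lem:exit}. The factor $w[m-|\gamma|,j]$ is longer than $p+|t|+|\alpha|>p+|v|$, so it is bordered. Its shortest border is not a prefix of $\gamma$, and hence begins with $\gamma$. Now (B) contradicts $j>R$.

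We prove (2). If \eqref{eq:short} holds, then $s$ is a suffix of $y$ and we are done. So let $y=\alpha^-$. Since $|v|\leq m-2$ and $f$ is unbordered, $f^-$ is not a suffix of $fv$. Hence $f^-$ ends with $cY$ and $w$ ends with $c'Y$, where $c\neq c'$ and $|Y|\geq|y|$. Apply Lemma~\ref{lem:mis}(1) to the occurrences that end at $m-1$ and at $N$, whose distance is $\mu$. It gives a bordered factor that ends at or after $N-|Y|$ and whose shortest border is longer than $cY$. This border begins with the suffix of $f$ of length $|Y|+2$, which ends with $\alpha$ and so occurs only once in $f$. By (B) we have $N-|Y|\leq R$. So $s$ is a suffix of $Y$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $s\neq\eps$. Then $\mu\geq p+|s|+1$.

If $\mu=p+|s|+1<p+m$, then there is a $j\geq0$ such that $ft$ ends with $a^j$ and $a^{j+1}$ does not occur in $fv$. Moreover, if $j\geq1$, then $w$ ends with $a^{j-1}$ but not with $a^j$.
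\end{lemma}

\begin{proof}
We may assume that $\mu\leq p+|s|$ or $\mu=p+|s|+1<p+m$. In both cases Lemma~\ref{lem:short} shows that $s$ occurs in $f$ and that $\mu<p+m$. Put $F=w[p,N]=fv$. We first locate certain borders.
\begin{itemize}
\item[(C)] Let $G$ start at $i\geq0$, let $|G|>p$, and let its shortest border $h$ satisfy $i+|h|\geq m$. Then the suffix $h$ of $G$ lies within $F$.
\end{itemize}
Indeed, put $d=|G|-|h|>p-m$. If $i+d<p$, then $i<p-d<m$. So $w[p-d,m]$ lies within the prefix $h$ and equals $w[p,m+d]$. This would be a border of $f$.

Fix an order in which $a$ is the greatest letter, and let $\gamma$ be the maximum suffix of $F$. It is longer than $s$, because $s$ occurs twice in $F$. Hence there is a suffix $y$ of $ft$ such that $\gamma$ begins with $y\hat b$ for some letter $\hat b\neq a$. Choose $y$ as short as possible. Then $ya$ does not occur in $F$, and $y$ is empty or begins with $a$. Write $y=y_1T$, where $y_1$ is the longest prefix of $y$ that is a suffix of $F$.

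We claim that
\[
  w[R-p-|y|,\;N-|y_1|]
\]
is unbordered. Suppose that $h$ is its shortest border. By (C), $h$ does not begin with $ya$, so $h$ is a prefix of $y$. Write $\gamma=\gamma_0y_1$. Both $h$ and $\gamma_0$ are nonempty prefixes of $\gamma$ that end at $N-|y_1|$. As $h$ is unbordered, $|h|\leq|\gamma_0|$, and so $hy_1$ is a suffix of $\gamma$. Let $hy_2$ be the prefix of $\gamma$ of the same length. By the maximality of $\gamma$, the word $y_2$ is not greater than $y_1$, and $hy_1$ is not greater than $hy_2$. Hence $hy_1$ is a prefix of $\gamma$. By the choice of $y_1$, it is longer than $y$. So $y=hy_3$, where $y_3\hat b$ is a prefix of $y_1$. This contradicts the choice of $y$.

The claim gives $\mu\geq p+|s|+|T|$, so $|T|\leq1$. Write $ft=x_1T$. The word $x_1$ is not a suffix of $F$. If $|T|\leq|t|$, this holds because $f$ occurs only once in $F$. Otherwise $x_1=f^-$ and $|v|=|s|\leq m-2$, and it holds because $f$ is unbordered. So $x_1$ ends with $cY$ and $F$ ends with $c'Y$, where $c\neq c'$ and $|Y|\geq|y_1|$. The suffix $H=cYT$ of $ft$ ends with $y$ and is longer than $y$.

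We apply Lemma~\ref{lem:mis}(1) to the occurrences of $cY$ and $c'Y$ that end at $R-p-|T|$ and at $N$. Their distance is $p+|s|+|T|$. If a resulting factor $G$ is bordered, then its shortest border is a prefix of $H$. For otherwise it contains $ya$, which (C) excludes.

\textbf{Case:} $T=\eps$. Let $g$ be the longest unbordered prefix of $H=cY$. Its factor $G$ is unbordered, so $\mu\geq p+|s|+|g|$. Hence $\mu=p+|s|+1$ and $g=c$, so $H$ is a power of $c$. If $y\neq\eps$, then $c=a$ and $ya$ occurs in $H$, which is impossible. So $y=\eps$, and we take $j=0$.

\textbf{Case:} $|T|=1$. Then $\mu=p+|s|+1$, and all the factors $G$ are bordered. So for every unbordered prefix $cY_1$ of $cY$, a longer unbordered prefix of $H$ ends with $c'Y_1$. By downward induction on $|Y_1|$, the word $H$ itself ends with $c'Y_1$. Taking $Y_1=\eps$, we see that $H$ ends in $c'$.

The shortest prefix of $H$ that ends in a given letter other than $c$ is unbordered. So is the shortest prefix that ends in $(c')^j$, the highest power of $c'$ occurring in $H$. Therefore $H$ contains no letters but $c$ and $c'$, and it ends with $(c')^j$.

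Let $cY_1$ now be the longest unbordered prefix of $cY$, and write $Y=Y_1Y_2$. The shortest border of its factor $G$ is $H$. So $F$ ends with $HY_2$, by (C). We have $Y_2\neq\eps$, since $F$ does not end with $y$. The unbordered word $cY_1$ becomes bordered when the first letter of $Y_2$ is appended, so that letter is $c$. Thus $yc$ occurs in $F$, and $c\neq a$. As $y$ begins with $a$, we get $c'=a$.

Finally, $\gamma$ begins with the highest power of $a$ that occurs in $F$, and therefore so does $y$. Since $y$ is a factor of $H$, this power is $a^j$. The choice of $y$ now gives $y=a^j$, and so $y_1=a^{j-1}$.
\end{proof}

We combine these estimates. Put
\[
  E=n-2\mu+2 \qquad\text{and}\qquad S=7\mu-12-3n=\mu-3E-6 .
\]

\begin{proposition}\label{prop}
We have $S\geq0$. If $S=0$, then $w$ is one of the words $W_k$, up to renaming letters. If $S\in\{1,2\}$, then $E<S$.
\end{proposition}

\begin{proof}
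Lemmas~\ref{lem:three} and~\ref{lem:break} give $\mu\geq5$. If $E<0$, then $S\geq2$, and there is nothing more to prove. So let $E\geq0$.

If $s'=\eps$, then \eqref{eq:n} and Lemmas~\ref{lem:break} and~\ref{lem:tail} give $n\leq2\mu-3$, contrary to $E\geq0$. So $s'\neq\eps$, and likewise $s\neq\eps$. By the same lemmas, the integers
\[
  \lambda=\mu-|x|-2,\qquad \delta=\mu-p-|s|-1,\qquad \delta'=\mu-p-|s'|-1
\]
are nonnegative. Put
\[
  k=|x|-p=|t|+|t'|-|z| \qquad\text{and}\qquad \eta=p-k-|s|-3 .
\]
Direct substitution gives $|s|=k+1+\lambda-\delta$, $|s'|=k+1+\lambda-\delta'$, and
\begin{equation}\label{eq:S}
  E=k-\delta-\delta', \qquad S=2\lambda+2\delta+3\delta'+\eta .
\end{equation}
In particular $k\geq\delta+\delta'\geq0$. Let $J$ be the prefix of $x$ of length $k$. Since $P$ has the period $p$, the word $x$ begins with $Ja$ and ends with $a'J$.

We first show that, apart from one case which is treated directly, we have
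\begin{equation}\label{eq:goal}
  \mu\leq p+|v|<p+m \qquad\text{and}\qquad \eta\geq0 ,
\end{equation}
after reversing $w$ if necessary. Note that $\delta<|t|$ implies $\mu\leq p+|v|$, and then $|v|<m$ by Lemma~\ref{lem:short}(1).

\textbf{Case:} $z\neq\eps$. Suppose that $|t|\geq|z|$ and $|t'|\geq|z|$. Then $z$ is a prefix of $t$ and a suffix of $t'$, so $fz$ and $zf$ both occur twice in $w$. By the choice of $f$, the word $zf$ has a shortest border $h$, which is a suffix of $f$. As $f$ is unbordered, $h$ is a prefix of $z$. Also $h\neq f$, since $f$ does not occur in $v$. But an unbordered word followed by one of its shorter suffixes is unbordered. So $fh$ is unbordered and occurs twice, contrary to the choice of $f$.

By symmetry we may therefore assume that $|t'|<|z|$. Then $|t|\geq k+1>\delta$, and so $|v|<m$. Now \eqref{eq:goal} follows, because all four terms in
\begin{equation}\label{eq:eta}
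  \eta=(r-1)m+(|z|-1)+(|t|-k-1)+(m-1-|v|)
\end{equation}
are nonnegative.

\textbf{Case:} $z=\eps$, and $\delta<|t|$ or $\delta'<|t'|$. By symmetry let $\delta<|t|$. Here $ta$ is a prefix of $f$, $a't'$ is a suffix of $f$, and $J=t't$. The word $Pb$ begins with $Ja$ and ends with $Jb$, at distance $2p>\mu$. By the mirror image of Lemma~\ref{lem:mis}(1), some suffix of $Pb$ has a border longer than $Jb$. Hence $a't'tb$ occurs in $P$, and so in a power of $f$.

In such an occurrence, let the point between $a't'$ and $tb$ lie $d$ letters after the start of a copy of $f$, where $0\leq d<m$. We have $d\neq0$, as $tb$ is not a prefix of $f$. Each of $d\leq|a't'|$ and $m-d\leq|t|$ would give a border of $f$. Therefore $a'J$ occurs in $f^-$. By Lemma~\ref{lem:short}(1), so does $a'Js$. It is not a prefix of $f^-$, since $a't'$ is a suffix of $f$. Thus $p\geq m\geq k+|s|+3$, which proves \eqref{eq:goal}.

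\textbf{Case:} $z=\eps$, $\delta\geq|t|$ and $\delta'\geq|t'|$. By \eqref{eq:S}, both inequalities are equalities and $E=0$. So $|v|=|v'|=\mu-p-1$. In this case the proposition follows once we show that $\mu\geq7$.

Suppose that $\mu\leq6$. Since $m\geq3$, we get $r=1$ and $1\leq|v|\leq2$. For each nonempty prefix $v_1$ of $v$, the word $ffv_1$ is bordered, so $v_1$ ends with a nonempty prefix of $f$. But $v$ is not a prefix of $f$, because $s\neq\eps$. Hence $v=cc$, where $f$ begins with $c$ but not with $cc$. By symmetry $v'=c'c'$, where $f$ ends with $c'$ but not with $c'c'$. Now $m=3$, and $f=cec'$ consists of three different letters. So $w=c'c'\,cec'\,cec'\,cc$ is unbordered, which is false.

\medskip
From now on we assume \eqref{eq:goal}. Then $S\geq0$ by \eqref{eq:S}, and $s$ occurs in $f$ by Lemma~\ref{lem:short}(1). It remains to examine $S\leq2$, which forces $\delta'=0$ and $\lambda\leq1$.

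By the mirror image of Lemma~\ref{lem:tail}, there is a $j$ such that $t'f$ begins with $(a')^j$ and $(a')^{j+1}$ does not occur in $v'f$. This power does not occur in $x$ either. Otherwise it ends a prefix $x_1$ of $x$ with $|x_1|>m$. The factor that starts with the last letter $b'$ of $s'$ and ends with the prefix $x_1$ of the second $x$ is then longer than $p+m>\mu$. Its shortest border is a prefix of $b't'f$. This border begins with $b'\neq a'$, so it ends with $(a')^{j+1}$, which is impossible.

Since $a'J$ occurs in $x$, we obtain $k<j$. Hence $a=a'$ and $J=a^k$. If $z=\eps$, then $f$ would begin and end with $a$. So $z\neq\eps$, and \eqref{eq:eta} applies. Write $x=a^jXa^i$, where $X$ begins and ends with letters other than $a$. Then $k<i\leq j$, and
\[
  w=s'a^jXa^{K}Xa^is, \qquad K=i+j-k>j, \qquad p=|X|+K .
\]
The power $a^K$ occurs only once in $w$. By the mirror image of Lemma~\ref{lem:tail}, $w$ begins with $a^{j-1}$ but not with $a^j$. In particular $|s'|\geq j$.

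\textbf{Case:} $\lambda=0$. Then $|s'|=k+1$. So $i=j=k+1$, $K=k+2$, $s'=a^kb'$ and $\mu=p+k+2$. If a prefix $s_0$ of $s$ ends in a letter other than $a$, then $a^KXa^is_0$ is unbordered, and hence $|s_0|=1$. Thus
\[
  w=a^kb'a^{k+1}Xa^{k+2}Xa^{k+1}ba^{k-\delta} .
\]
We claim that $a^{k+1}X_1$ ends with $a^kb'$ whenever $X_1$ is a prefix of $X$ that ends in a letter other than $a$. Let $X_1$ be a shortest counterexample. The prefix $a^kb'a^{k+1}Xa^{k+2}X_1$ of $w$ is longer than $\mu$, so it has a border $h$. This border does not contain $a^{k+2}$, and hence is a suffix of $a^{k+1}X_1$. It is also a prefix of $w$ that is shorter than $a^kb'a^{k+1}X_1$ and does not end in $a$. By minimality it ends with $a^kb'$, a contradiction.

So $x$ contains only the letters $a$ and $b'$. As $s$ occurs in $f$, we get $b=b'$ and
\[
  X=ba^{\ell_1}b\cdots a^{\ell_q}b, \qquad q\geq0,\quad \ell_1,\dots,\ell_q\in\{k,k+1\} .
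\]
If none of these exponents is $k$, then $w$ is a factor of a power of $(a^{k+1}b)^{q+2}a$. That word has length $\mu$, contrary to $\per(w)>\mu$. So $q\geq1$, and some exponent is $k$. We have
\[
  S=\mu-3E-6=(|X|-k-2)+3\delta ,
\]
and therefore $\delta=0$ and $E=k$. If $q=1$, then $w=W_k$ and $S=0$. If $q\geq2$, then $|X|\geq2k+3$ and $S\geq k+1>E$.

\textbf{Case:} $\lambda=1$. Then $S=2$, $\delta=\eta=0$, $E=k$ and $|s|=|s'|=k+2$. It is enough to show that $k=0$.

By \eqref{eq:eta} we have $r=1$, $|z|=1$, $|t|=k+1$ and $|v|=m-1$. So $t'=\eps$, $z=a$ and $t=a^{k+1}$. Since $f$ begins with $a^j$, the word $t$ occurs in $f^-$. By Lemma~\ref{lem:short}(1), so does $ts$, and a comparison of lengths gives $f=a^{k+1}sc$ for a letter $c\neq a$. In particular $i=j=k+1$. Lemma~\ref{lem:tail} and its mirror image now give
\[
  s=bb_1a^k \qquad\text{and}\qquad s'=a^kb_2b', \qquad\text{with } b_1,b_2\neq a .
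\]
The factor $b_2b'fafa^{k+1}$ is longer than $\mu$. Its shortest border $h$ ends in $a$, so it begins with $b_2b'$. Since $|h|\leq m$, it is a suffix of $bb_1a^kca^{k+1}$. If $k\geq1$, that word has two adjacent letters other than $a$ only at its beginning, so it equals $h$. But the factor begins with $b_2b'a^{k+1}$, and $c\neq a$. Hence $k=0$.
\end{proof}

The lower bounds come from a variation of the words of Assous and Pouzet.

\begin{example}\label{ex:V}
For $0\leq i<j<k$ and $\ell\geq1$, put $X=(ba^i)^\ell b$ and
\[
  V=V(i,j,k,\ell)=a^iba^jXa^kXa^jba^i .
\]
The factor $ba^jXa^k$ is unbordered and has length $M=|X|+j+k+1$. We show that $\mu(V)=M$.

As $V$ is a palindrome, it suffices to consider an unbordered factor that begins with $b$ and ends with $a$. Its length is at most $M$ if it contains only one $b$, or if it does not extend beyond the central $a^k$. Otherwise it begins with $ba^eb$ and ends with $ba^{e'}$, where $e'>e\geq i$. So it ends within the right-hand $a^j$, and it does not start at the first $b$ of $V$. Hence it is a factor of $Xa^kXa^j$, which has the period $|X|+k<M$.

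Finally, $M$ is not a period of $V$, since $ba^jXa^k$ is followed by $ba^ib$. So $\mu(V)=M<\per(V)$, and $|V|=2M+2i-k$. We need the following instances.
\[
\begin{array}{l|c|c}
 (i,j,k,\ell) & \mu(V) & |V| \\ \hline
 (i,i+1,i+2,1) & 3i+6 & 7i+10\\
 (i,i+1,i+3,1) & 3i+7 & 7i+11\\
 (i,i+2,i+3,1) & 3i+8 & 7i+13
\end{array}
\qquad
\begin{array}{l|c|c}
 (i,j,k,\ell) & \mu(V) & |V| \\ \hline
 (0,1,2,2) & 7 & 12\\
 (0,1,2,3) & 8 & 14\\
 (1,2,3,2) & 11 & 21
\end{array}
\]
The first family consists of the words $W_i$.
\end{example}

\begin{againB}
If $\mu(w)<\per(w)$, then $\mu(w)\geq6$. For each $\mu\geq6$, the maximum length of a word $w$ with $\mu=\mu(w)<\per(w)$ is $\lfloor7\mu/3\rfloor-4$ if $3$ divides $\mu$ or $\mu\in\{7,8,11\}$, and $\lfloor7\mu/3\rfloor-5$ otherwise. For $\mu=3k+6$, the only word of that length is $W_k$, up to renaming letters.
\end{againB}

\begin{proof}
Let $\mu=\mu(w)<\per(w)$, and keep the notation above. The inequality $S\geq0$ says that $n\leq\lfloor7\mu/3\rfloor-4$.

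We know that $\mu\geq5$. If $\mu=5$, then $n\leq7$. By \eqref{eq:n} and Lemmas~\ref{lem:three} and~\ref{lem:break}, we then have $w=ffb$ up to reversal, where $b$ is not the first letter of $f$. This word is unbordered, which is impossible. So $\mu\geq6$.

Suppose that $n=\lfloor7\mu/3\rfloor-4$, that is, $S\leq2$. If $3$ divides $\mu$, then $S=0$, and $w=W_k$ by Proposition~\ref{prop}. Otherwise $S\in\{1,2\}$ and $E<S$. Since $\mu=3E+6+S\geq6$, this leaves only $\mu\in\{7,8,11\}$. All the stated lengths are attained in Example~\ref{ex:V}.
\end{proof}

\section{Conclusions}\label{sec:con}

We have shown that a nontrivial Duval extension of a word $w$ with $\sigma$ letters has length at most $2|w|-\sigma$, and that this is tight for every $\sigma\geq2$. In particular, only binary words attain the bound of Harju and Nowotka. For arbitrary words we have found the precise length beyond which $\mu(w)=\per(w)$ must hold, for every value of $\mu(w)$. It is attained over two letters, so it is the same for all alphabets with at least two letters. We have not determined the corresponding maximum for words in which exactly $\sigma\geq3$ letters occur.

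\end{document}
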